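# Bounds Testing Meets Near Unit Roots: Size Failure and the Sharp Order of Uniform Critical Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** The autoregressive distributed lag bounds test for a level relationship is meant to be valid whether the regressors are I(0) or I(1). We show that it does not control size over its own parameter space. With two or more lags, Gaussian errors and strictly stationary regressors, the nominal 5% test with nine regressors has asymptotic size at least 0.84. The size tends to one as the number of regressors $k$ grows. We then show that a uniformly valid critical value exists, and that the smallest one is of exact order $k$, whereas the critical values in use are bounded in $k$. Validity follows from a finite-sample bound for Gaussian dynamic regressions with $m$ equations, $n$ exogenous regressors and $d$ regressors driven by past errors. Over all sample sizes and all non-explosive dynamics, the worst-case mean of the Wald statistic is of exact order $(n+d)(m+d)$. The bound involves no logarithmic factor, stability margin or restriction on repeated roots.

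**Keywords:** Asymptotic Size, Bounds Test, Cointegration, Near Unit Roots, Uniform Inference.

**JEL codes:** C12, C22, C32

## 1 Introduction

The bounds test of Pesaran, Shin, and Smith (2001), henceforth PSS, is among the most widely used procedures in applied time series analysis. It tests for a long-run relationship without first classifying the regressors as stationary or integrated. The researcher compares an $F$ statistic with two critical values, one computed for I(0) regressors and one for I(1) regressors. A statistic above the larger value is taken to be significant whichever description is correct.

This interpretation rests on limits derived at fixed parameter values. Yet the order of integration is hard to determine precisely when roots are close to one, and such limits are then a poor guide. The test can only be agnostic about persistence if its upper critical value controls the rejection probability uniformly over the roots. To our knowledge, it has not been determined whether this is so, or whether any finite critical value has that property.

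In this paper, we answer both questions. The upper critical value does not control size, even if all regressors are strictly stationary. The failure occurs within the published tables: with nine regressors, the 5% test has asymptotic size at least 0.84. On the other hand, with Gaussian errors there is a critical value that is valid in finite samples for every non-explosive configuration of the roots. For a given number of lags, at least two, the smallest valid critical value grows linearly in the number of regressors. The linear growth is caused by feedback from lagged changes in the outcome to the regressors, which the PSS model permits.

The main difficulty in proving validity is that the sample moment matrix cannot be controlled in the usual way. With repeated or clustered roots it is badly conditioned and does not concentrate around its mean. We avoid any lower bound on this matrix. After a transformation that makes the Fourier frequencies independent, we remove one frequency at a time. This reduces the problem to a deterministic inequality for rational transfer functions.

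We further apply the bound to vector autoregressions. In dimension $d$, the in-sample prediction error of least squares is at most a universal constant times $d^2/T$, for every non-explosive coefficient matrix and every sample size $T$.

**Related literature.** Our results relate to three literatures. The first concerns the bounds test itself. Kripfganz and Schneider (2020) refine the two sets of critical values by response surfaces, and McNown, Sam, and Goh (2018) and Bertelli, Vacca, and Zoia (2022) propose bootstrap versions. We study the size of the original test in the uniform sense of Andrews and Guggenberger (2010).

The second concerns inference with nearly integrated regressors. Cavanagh, Elliott, and Stock (1995), Elliott (1998) and Hjalmarsson and Österholm (2007) show that procedures designed for exact unit roots or for stationarity can over-reject in between. Kang and Marmer (2020) document distortions under long stochastic cycles, which also appear in our construction. Mikusheva and Sølvsten (2025) show that feedback can bias least squares substantially when there are many regressors. Uniform approximations are available for one near unit root (Mikusheva, 2007) and for vector autoregressions with a restricted eigenstructure (Holberg and Ditlevsen, 2023). We leave the roots unrestricted in the closed unit disk and determine the order of the worst case.

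The third concerns finite-sample theory for least squares in linear systems (Simchowitz et al., 2018; Sarkar and Rakhlin, 2019; Simpson et al., 2026). Its basic tool is the self-normalized bound of Abbasi-Yadkori, Pál, and Szepesvári (2011), which contains a log-determinant term. That term can be bounded by a constant for stable systems, but it can grow with $T$ at a unit root (Tsiamis et al., 2023). Tu, Frostig, and Soltanolkotabi (2024) obtain rates up to logarithms for diagonalizable systems, under an out-of-sample loss. For Gaussian errors, our bound on the self-normalized statistic needs neither the logarithm nor diagonalizability.

Several ingredients of the proofs are classical. The treatment of end effects in the Fourier transform follows Pintelon, Schoukens, and Vandersteen (1997) and Corbae, Ouliaris, and Phillips (2002). The deterministic inequality is a version, with some frequencies deleted, of the sensitivity integral of Bode (1945); see Sung and Hara (1988) for discrete time. We also use Chebyshev filters and the leave-one-out identities of ridge regression.

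**Organization of the paper.** Section 2 describes the model and the test. Section 3 establishes the size failure, and Section 4 derives uniform critical values. Section 5 treats vector autoregressions, and Section 6 concludes. All proofs are in the appendix.

## 2 Setup

### 2.1 Conditional error correction model

We observe $w_t=(y_t,x_t')'$, where $y_t$ is a scalar and $x_t\in\mathbb R^k$. For a lag order $p\ge1$, the test is based on the regression

$$
\Delta y_t=c_y+\pi'w_{t-1}+\omega'\Delta x_t+\sum_{i=1}^{p-1}\psi_i'\Delta w_{t-i}+u_t,\qquad t=1,\ldots,T. \tag{1}
$$

This is Case III of PSS, with an unrestricted intercept and no trend. Let $F$ be the usual $F$ statistic for the $k+1$ restrictions $\pi=0$.

### 2.2 Assumptions

**Assumption NM (Null Model).** Equation (1) holds with $\pi=0$, and

$$
\Delta x_t=c_x+\Pi x_{t-1}+\sum_{i=1}^{p-1}\Gamma_i\Delta w_{t-i}+\varepsilon_t. \tag{2}
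$$

**Assumption GE (Gaussian Errors).** The errors $u_t$ are iid $N(0,\sigma^2)$ with $\sigma>0$, and the $\varepsilon_t$ are iid $N(0,\Omega)$ with $\Omega$ positive definite. The two sequences and the initial values are mutually independent.

**Assumption NE (No Explosive Roots).** The companion matrix of the vector autoregression for $w_t$ has spectral radius at most one.

As in PSS, Assumption NM excludes the level of $y$ from the equation for $x$. Lagged changes in $y$ may enter that equation when $p\ge2$, and we refer to this as *feedback*. Assumption NE allows unit roots, near unit roots and complex roots of any multiplicity.

Let $\Theta$ be the set of designs satisfying the three assumptions, and consider two subsets. In $\Theta_S$, the process $(\Delta y_t,x_t')'$ is a stable, strictly stationary autoregression, so the regressors are purely I(0). In $\Theta_X$, there is no feedback.

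### 2.3 Critical values and asymptotic size

Let $W$ be a standard Brownian motion on $[0,1]$, and let $G$ be a continuous adapted vector process. Write $\tilde G$ for $(W,G')'$ minus its average over $[0,1]$, and define

$$
J(G)\equiv\sup_b\left\{2b'\!\int_0^1\tilde G\,dW-\int_0^1(b'\tilde G)^2dr\right\}.
$$

The upper critical value of PSS, denoted by $\bar\kappa_{k,\alpha}$, is the $1-\alpha$ quantile of $J(V)/(k+1)$. Here $V$ is a $k$-dimensional standard Brownian motion independent of $W$. The asymptotic size of the test that rejects when $F>\kappa$ is

$$
\mathrm{AsySz}(\kappa;\Theta)\equiv\limsup_{T\to\infty}\ \sup_{\theta\in\Theta}\mathbb P_\theta(F>\kappa).
$$

## 3 Size of the bounds test

We first explain how the statistic can become large. Under feedback, some regressors are filtered versions of past errors. Subtracting a combination of them from $u_t$ applies a causal filter with leading coefficient one. Such a filter cannot attenuate some frequencies without amplifying others, so ordinarily it achieves little.

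Suppose, however, that other regressors behave like sinusoids at the $q$ lowest frequencies. The regression then absorbs those frequencies, and amplifying them costs nothing. A Chebyshev filter of degree $\ell$ uses this freedom to attenuate a number of frequencies of order $\ell q$. Both $\ell$ and $q$ can be proportional to $k$, so the reduction in the sum of squares is of order $k^2$.

**Theorem 1.** *Let $p\ge2$.*

*(i) If $k\ge7$ and $\ell=\lfloor(k+1)/8\rfloor$, then for every $\kappa>0$,*

$$
\mathrm{AsySz}(\kappa;\Theta_S)\ge\mathbb P\left(\chi^2_{4\ell^2}>\tfrac52(k+1)\kappa\right).
$$

*In particular, $\mathrm{AsySz}(k/50;\Theta_S)\to1$ as $k\to\infty$.*

*(ii) If $k=9$, then $\mathrm{AsySz}(3.30;\Theta_S)\ge0.84$.*

The value 3.30 is the 5% upper bound for $k=9$ in Table CI(iii) of PSS. The number 0.84 is an analytic bound and involves no simulation.

Every design in the proof has stationary Gaussian regressors and a correctly specified regression. The failure therefore cannot be attributed to I(2) variables, drifts or extreme initial values. The designs are nevertheless special: the regressors are highly persistent, and some are nearly collinear. Theorem 1 describes the worst case rather than the rejection rate in a typical application. It also does not contradict the fixed-parameter limits of PSS, because the roots approach one as $T$ grows.

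## 4 Uniform critical values

### 4.1 A bound for dynamic regressions

Theorem 1 leaves open whether the worst case is finite. We study this question in a more general regression. Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm.

**Assumption DR (Dynamic Regression).** The errors $\xi_1,\ldots,\xi_T$ are iid $N(0,I_m)$. The regressors are $g_t\in\mathbb R^n$ and $s_t\in\mathbb R^d$, where $m,d\ge1$ and $n\ge0$. The sequence $(g_t)$ is independent of $(\xi_t)$, and $s_{t+1}=As_t+B\xi_t$ with $s_1$ arbitrary.

Let $\Xi$ be the $T\times m$ matrix with rows $\xi_t'$, and let $P$ be the orthogonal projection onto the span of the $n+d$ regressors. The quantity

$$
Q\equiv\|P\Xi\|^2
$$

is the Wald statistic, with known error variance, for all the regression coefficients at their true values. It dominates the corresponding statistic for any true linear restriction. Define $\mathcal E(A)\equiv\sum_{i=1}^d\log\max\{1,|\lambda_i|\}$, where the $\lambda_i$ are the eigenvalues of $A$. This is zero exactly when $A$ is non-explosive.

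**Theorem 2.** *There are universal constants $C,c>0$ with the following properties.*

*(i) Under Assumption DR, for every $T$,*

$$
\mathbb E[Q]\le C(n+d)(m+d)+16\,T\mathcal E(A).
$$

*(ii) For every $(m,n,d)$, the supremum of $\mathbb E[Q]$ over all $T$ and all designs with $\mathcal E(A)=0$ is at least $c(n+d)(m+d)$.*

The bound does not depend on $B$, the initial state, the exogenous regressors or the Jordan form of $A$. Its leading term has two parts. The first, $(n+d)m$, is the number of coefficients and is the order suggested by the chi-squared approximation. The second, $(n+d)d$, is the cost of feedback. It is present even with a single equation, and the last term shows that mildly explosive roots do not change the order.

### 4.2 Implications for the bounds test

In regression (1), feedback transmits $u_t$ to all the regressors, so $d$ is of order $kp$. Without feedback only the lags of $y$ respond to $u_t$, so $d=p$.

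**Corollary 3.** *There is a universal constant $C_1$ such that the following hold for all $k,p\ge1$ and $\alpha\in(0,1)$.*

*(i) $\bar\kappa_{k,\alpha}\le C_1/\alpha$. Hence, for fixed $\alpha$ and $p\ge2$, $\mathrm{AsySz}(\bar\kappa_{k,\alpha};\Theta_S)\to1$ as $k\to\infty$.*

*(ii) If $T\ge C_1p^2k^2/\alpha$, then $\sup_{\theta\in\Theta}\mathbb P_\theta(F>C_1p^2k/\alpha)\le\alpha$.*

*(iii) If $T\ge C_1p^2k/\alpha$, then $\sup_{\theta\in\Theta_X}\mathbb P_\theta(F>C_1p^2/\alpha)\le\alpha$.*

Fix $\alpha$ and $p\ge2$. By Theorem 1 and part (ii), the smallest critical value with asymptotic size at most $\alpha$ lies between $k/50$ and $C_1p^2k/\alpha$ for all large $k$. This holds over both $\Theta_S$ and $\Theta$. Multiplying the PSS critical values by a constant therefore cannot restore validity for all $k$. Part (iii) shows that feedback is responsible for the growth.

## 5 Vector autoregressions

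Theorem 2 also applies to a complete system. Let $s_{t+1}=As_t+e_t$ for $t=1,\ldots,T$, where $s_t\in\mathbb R^d$ and the $e_t$ are iid $N(0,\Sigma)$ with $\Sigma$ positive definite. Let $\hat A$ be any least squares estimator.

**Corollary 4.** *For every $T$, every initial value and every $A$ with spectral radius at most one,*

$$
\mathbb E\left[\frac1T\sum_{t=1}^T\big\|\Sigma^{-1/2}(\hat A-A)s_t\big\|^2\right]\le\frac{2Cd^2}{T}.
$$

For a fixed stable $A$, the sum converges in distribution to $\chi^2_{d^2}$. Thus no configuration of non-explosive roots changes the order of the classical result. The contrast with a single equation is notable. There the classical order is $d$, while Theorem 2(ii) with $m=1$ gives a worst case of order $d^2$.

## 6 Conclusion

The I(1) critical value of the bounds test is not a uniform upper bound, even for stationary regressors. A uniform bound exists, and under feedback it must grow linearly in the number of regressors.

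Three limitations remain. Our upper bounds use Gaussian errors. They are sharp in their dependence on the number of regressors, but the constant ($C=5\times10^5$ suffices) is too large for practical use, and we have not optimized the dependence on $\alpha$ or $p$. Finally, we do not address the separate question of whether the fixed-parameter limits for mixed I(0) and I(1) regressors lie between the two polar limits.

## Appendix: proofs of the theoretical results

### Proof of Theorem 1

*Step 1: local-to-unity limits.* Consider the designs

$$
\Delta y_t=u_t,\qquad \Delta x_t=T^{-1}\Phi x_{t-1}+\gamma\,\Delta y_{t-1}+\varepsilon_t,
$$

with $\sigma=1$, $y_0=0$ and fixed $(\Phi,\gamma,\Omega)$. The eigenvalues of $\Phi$ have negative real parts, and $(\Delta y_t,x_t')'$ starts from its stationary distribution. For large $T$ these designs belong to $\Theta_S$.

The standard limit theory for near-integrated processes (Phillips, 1988) gives, jointly,

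$$
T^{-1/2}w_{\lfloor Tr\rfloor}\Rightarrow(W,X')',\qquad T^{-1}\sum_t w_{t-1}u_t\Rightarrow\int(W,X')'\,dW,
$$

where $dX=\Phi X\,dr+\gamma\,dW+\Omega^{1/2}dV$. The stationary start only adds the term $e^{\Phi r}X(0)$, where $X(0)$ has the stationary law and is independent of $(W,V)$.

Up to $O_p(T^{-1/2})$ terms, the differenced regressors in (1) are $u_{t-i}$ for $1\le i<p$ and $\gamma u_{t-i-1}+\varepsilon_{t-i}$ for $0\le i<p$. Their sample second moment matrix has a positive definite limit. Their sums of products with $w_{t-1}$ are $O_p(T)$, and those with $u_t$ or with the constant are $O_p(T^{1/2})$. The normalized moment matrix is therefore asymptotically block diagonal, and the residual variance tends to one. Hence $(k+1)F\Rightarrow J(X)$.

Call a process $G$ *attainable* if $\mathrm{AsySz}(\kappa;\Theta_S)\ge\mathbb P(J(G)>(k+1)\kappa)$ for all $\kappa$. Each $X$ above is attainable. Two operations preserve attainability.

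(a) We may replace $G$ by linear combinations of $1$, $W$ and the components of $G$, with coefficients measurable at time zero. This cannot increase $J$.

(b) We may take limits in probability in $L^2[0,1]$. The Itô integrals then converge in probability. Moreover, $J$ is a supremum of continuous functions of $\int\tilde G\,dW$ and $\int\tilde G\tilde G'dr$, so it is lower semicontinuous. Fatou's lemma gives the claim.

*Step 2: an attainable process.* Let $W_1=W$ and $W_{i+1}(r)=\int_0^rW_i$. For integers $\ell,q\ge1$ with $4\ell-1+2q\le k$, we show that

$$
G^*\equiv\big(W_2,\ldots,W_{2\ell};\ \ r,\ldots,r^{2\ell};\ \ \cos2\pi jr,\ \sin2\pi jr,\ 1\le j\le q\big)
$$

is attainable. Fix $\epsilon,\delta>0$ and build $X$ from the following blocks, each with its own independent component of $V$.

- For each $\nu\in\{2\pi,\ldots,2\pi q\}$ and each $\nu\in\{\epsilon,\ldots,\ell\epsilon\}$, take the real and imaginary parts of the stationary solution of $dY=(\mathrm i\nu-\delta)Y\,dr+\sqrt{2\delta}\,dV_\nu$. Here $V_\nu$ is a complex Brownian motion, and the law of $Y(0)$ does not depend on $\delta$.
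- For $i=1,\ldots,2\ell-1$, take the stationary solution of $dX_i=-i\epsilon X_i\,dr+dW+\delta\,dV_i$.
- Let any remaining regressors be independent Ornstein–Uhlenbeck processes, which we discard by (a).

Let $\delta\to0$, coupling the initial values so that they converge. Then $Y(r)/Y(0)\to e^{\mathrm i\nu r}$. Also $X_i(r)$ tends to $e^{-i\epsilon r}X_i(0)+U_i(r)$, where

$$
U_i(r)\equiv\int_0^re^{-i\epsilon(r-s)}dW(s),\qquad X_i(0)=O_p(\epsilon^{-1/2}).
$$

By (a) and (b), the vector of these limits is attainable.

Now let $\epsilon\to0$. The span of $1$, $\cos iv$ and $\sin iv$, $1\le i\le\ell$, is the solution space of a linear differential equation of order $2\ell+1$. It therefore contains a function with any prescribed Taylor coefficients at zero up to order $2\ell$.

For $i\le2\ell$, choose such a function equal to $v^i+O(v^{2\ell+1})$. Evaluating it at $v=\epsilon r$ and dividing by $\epsilon^i$ gives $r^i$ in the limit. Next choose one equal to $e^{-iv}+O(v^{2\ell+1})$. Subtracting $X_i(0)$ times its value at $\epsilon r$ from $X_i$ leaves $U_i+O_p(\epsilon^{2\ell+1/2})$. With $U_0=W$, we have for $1\le i\le2\ell-1$

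$$
\epsilon^{-i}\sum_{j=0}^i(-1)^j\binom ijU_j(r)=\int_0^r\Big(\frac{1-e^{-\epsilon(r-s)}}{\epsilon}\Big)^idW(s)\ \longrightarrow\ i!\,W_{i+1}(r).
$$

The remainders contribute $O_p(\epsilon^{2\ell+1/2-i})\to0$. Thus $G^*$ is attainable.

*Step 3: a lower bound on $J(G^*)$.* Put $c_j=\sqrt2\cos2\pi jr$, $s_j=\sqrt2\sin2\pi jr$, $a_j=\int c_j\,dW$ and $b_j=\int s_j\,dW$. The variables $\zeta_j\equiv a_j^2+b_j^2$, $j\ge1$, are iid $\chi^2_2$. The demeaned Brownian bridge has the expansion

$$
W(r)-rW(1)-\Big(\int W-\tfrac12W(1)\Big)=\sum_{j\ge1}\frac{a_js_j-b_jc_j}{2\pi j}. \tag{A.1}
$$

Integrating repeatedly shows that $W_{2i}$ differs from $(-1)^i\sum_j(2\pi j)^{-2i}(a_jc_j+b_js_j)$ by a polynomial of degree at most $2i$.

Let $h(j)$ be a polynomial in $j^{-2}$ of degree at most $\ell$, with no constant term. It follows that the three functions

$$
f_0=\sum_{j\le q}(a_jc_j+b_js_j),\qquad f_1=\sum_{j>q}h(j)(a_jc_j+b_js_j),\qquad f_2=\sum_{j>q}\frac{a_js_j-b_jc_j}{2\pi j}
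$$

have the form $b'\tilde G^*$ with random $b$. They are mutually orthogonal in $L^2[0,1]$.

For $f=b'\tilde G^*$, write $\mathcal L(f)\equiv b'\int\tilde G^*dW$. All regressors other than $W$ are continuously differentiable. If $f$ does not involve $W$, then $\mathcal L(f)=f(1)W(1)-\int Wf'\,dr$. The series for $f_1$ converges together with its derivative in $L^2$, so

$$
\mathcal L(f_0)=\sum_{j\le q}\zeta_j,\qquad \mathcal L(f_1)=\sum_{j>q}h(j)\zeta_j.
$$

Since $\int W\,dW=(W(1)^2-1)/2$ and $\int r\,dW=W(1)-\int W$, the value of $\mathcal L$ at the left side of (A.1) is $-1/2$. Also $\mathcal L(a_js_j-b_jc_j)=0$ for $j\le q$, so $\mathcal L(f_2)=-1/2$. Evaluating the supremum that defines $J$ at $f_0+f_1-\rho f_2$ gives, for every real $\rho$,

$$
J(G^*)\ge\sum_{j\le q}\zeta_j+\rho+\sum_{j>q}\Big(2h(j)-h(j)^2-\frac{\rho^2}{(2\pi j)^2}\Big)\zeta_j. \tag{A.2}
$$

*Step 4: choice of the filter.* For part (i), take $\rho=0$ and $h(j)=\tfrac12\{1-\mathrm T_\ell(1-2q^2/j^2)\}$, where $\mathrm T_\ell$ is the Chebyshev polynomial. For $j>q$,

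$$
h(j)=\sin^2\big(\ell\arcsin(q/j)\big)\in[0,1],
$$

so every term in (A.2) is nonnegative. For $\ell q<j\le2\ell q$ the angle lies in $[1/2,\pi/2]$, and hence $2h-h^2\ge1-\cos^4(1/2)>2/5$. Therefore

$$
J(G^*)\ge\tfrac25\sum_{\ell q<j\le2\ell q}\zeta_j\ \sim\ \tfrac25\chi^2_{2\ell q}. \tag{A.3}
$$

Taking $q=2\ell$, which requires $8\ell-1\le k$, proves the inequality in (i). Its last claim follows because $4\ell^2/k^2\to1/16$, while $\tfrac52(k+1)(k/50)/k^2\to1/20$.

For part (ii), take $\ell=1$, $q=3$, $h(j)=30/j^2$ and $\rho=10\pi$. The right side of (A.2) is

$$
\zeta_1+\zeta_2+\zeta_3+10\pi+\sum_{j\ge4}\big(35j^{-2}-900j^{-4}\big)\zeta_j.
$$

Write $\sigma_i=\sum_{j\ge4}j^{-i}$. To the digits shown, $\sigma_2=0.2838230$, $\sigma_4=0.00747755$, $\sigma_6=0.00034632$ and $\sigma_8=0.00001869$. The mean and variance of the expression above are

$$
6+10\pi+2(35\sigma_2-900\sigma_4)>43.8,\qquad 12+4(1225\sigma_4-63000\sigma_6+810000\sigma_8)<22.
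$$

Since $(k+1)\kappa=33$, Cantelli's inequality gives $\mathbb P(J(G^*)>33)\ge10.8^2/(10.8^2+22)>0.84$. ∎

### An inequality for transfer functions

Let $\mathbb U$ be the set of $T$th roots of unity.

**Lemma A.1.** *Suppose that no eigenvalue of $A$ lies in $\mathbb U$. Let $K$ be a $d\times m$ matrix and $H(z)=K'(zI-A)^{-1}B$. For every $D\subset\mathbb U$,*

$$
\sum_{z\in\mathbb U\setminus D}\Big(2\operatorname{Re}\operatorname{tr}H(z)-\tfrac14\|H(z)\|^2\Big)\le700(|D|+2d)(m+d)+16\,T\mathcal E(A).
$$

**Proof.** Put $M=H/8$ and $r=|D|+2d$. Each summand equals $16\operatorname{Re}\operatorname{tr}M-16\|M\|^2$, which is at most $4m$. This settles the case $T<2r$, so assume $T\ge2r$.

Let $\varphi=\log|\det(I-M)|$. Applying $\log x\le x-1$ to the squared singular values of $I-M$ gives $2\varphi\le\|M\|^2-2\operatorname{Re}\operatorname{tr}M$. Also, $\varphi$ is at most the sum of the moduli of the eigenvalues of $M$, so $\varphi\le\sqrt m\|M\|$. With $\varphi_+=\max\{\varphi,0\}$, we obtain

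$$
2\operatorname{Re}\operatorname{tr}H-\tfrac14\|H\|^2\le-16\varphi-\tfrac8m\varphi_+^2. \tag{A.4}
$$

If $\mu_1,\ldots,\mu_d$ are the eigenvalues of $A+BK'/8$, then $\det(I-M(z))=\prod_i(z-\mu_i)/\prod_i(z-\lambda_i)$. For $a\in\mathbb C$, define

$$
\delta_a(z)\equiv\max\{|z-a|,1/T\},\qquad \tilde\varphi\equiv\sum_{i=1}^d(\log\delta_{\mu_i}-\log\delta_{\lambda_i}).
$$

Distinct points of $\mathbb U$ are at least $4/T$ apart. Let $E$ consist of $D$ and the points of $\mathbb U$ at distance less than $1/T$ from some $\mu_i$ or $\lambda_i$. Then $|E\setminus D|\le2d$, $|E|\le r$, and $\tilde\varphi=\varphi$ outside $E$.

*The sum over all frequencies.* We use $\prod_{z\in\mathbb U}|z-a|=|a^T-1|$. Suppose first that $|a-z_0|\le1/T$ for some $z_0\in\mathbb U$. Then

$$
\prod_{z\in\mathbb U}\delta_a(z)=\frac1T\Big|\sum_{t=0}^{T-1}(a/z_0)^t\Big|\in[3-e,\ e-1],
$$

because $\sum_{t<T}\{(1+1/T)^t-1\}\le(e-2)T$. For any other $a$, the product equals $|a^T-1|$. This is at most $2\max\{1,|a|\}^T$. It is at least $3-e$, by the minimum modulus principle on the exterior of the disks of radius $1/T$ about $\mathbb U$. Hence

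$$
\sum_{z\in\mathbb U}\tilde\varphi(z)\ge-3d-T\mathcal E(A). \tag{A.5}
$$

*The sum over $E$.* Any $i$ points of $\mathbb U$ include two that are at least $4\lfloor i/2\rfloor/T$ apart. Thus, in any subset of $\mathbb U$, the $i$th closest point to $a$ satisfies $T\delta_a\ge i/2$. For $1\le s\le2r$ and any subset with at most $r$ points, the sum of $\log\{1+2\pi s/(T\delta_a)\}$ is therefore at most

$$
\sum_{i=1}^r\log(27r/i)\le5r.
$$

Write $z_s=ze^{2\pi\mathrm is/T}$. Since $|\delta_a(z)-\delta_a(z_s)|\le2\pi s/T$,

$$
\Big|\log\frac{\delta_a(z)}{\delta_a(z_s)}\Big|\le\log\Big(1+\frac{2\pi s}{T\delta_a(z)}\Big)+\log\Big(1+\frac{2\pi s}{T\delta_a(z_s)}\Big).
$$

Summing over $z\in E$ and over the $2d$ roots gives $\sum_{z\in E}|\tilde\varphi(z)-\tilde\varphi(z_s)|\le20dr$. The same bound holds for $v\equiv\max\{\tilde\varphi,0\}$. Averaging over $s=1,\ldots,2r$ yields

$$
\sum_{E}v\le20dr+\sum_{\mathbb U}\beta v,
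$$

where $\beta(z')$ is the number of pairs $(z,s)$ with $z\in E$ and $z_s=z'$, divided by $2r$. Because $2r\le T$, we have $0\le\beta\le1/2$ and $\sum\beta\le r$. Move the terms with $z'\in E$ to the left side, and use $2\beta v\le v^2/(2m)+2m\beta^2$ for the others. This gives

$$
\sum_Ev\le40dr+mr+\frac1{2m}\sum_{\mathbb U\setminus E}v^2. \tag{A.6}
$$

By (A.4), (A.5) and (A.6), the sum in the lemma, restricted to $\mathbb U\setminus E$, is at most

$$
-16\sum_{\mathbb U}\tilde\varphi+16\sum_Ev-\frac8m\sum_{\mathbb U\setminus E}v^2\le48d+16T\mathcal E(A)+640dr+16mr.
$$

The points of $E\setminus D$ add at most $8md$. Since $2d\le r$, the total is at most $700r(m+d)+16T\mathcal E(A)$. ∎

### Proof of Theorem 2

**Part (i).** We condition on $(g_t)$. We may assume that no eigenvalue of $A$ lies in $\mathbb U$. Indeed, $Q$ is a supremum, over the regression coefficients, of functions continuous in $A$. The general case therefore follows from Fatou's lemma applied to $\rho A$ as $\rho\uparrow1$.

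*Step 1: independent frequencies.* Since $I-A^T$ is invertible, where $A^T$ is the $T$th power, the recursion $s^\circ_{t+1}=As^\circ_t+B\xi_t$ has a unique solution with $s^\circ_{T+1}=s^\circ_1$. It satisfies $s_t-s_t^\circ=A^{t-1}(s_1-s_1^\circ)$. By the Cayley–Hamilton theorem, every coordinate of this difference lies in one nonrandom subspace of $\mathbb R^T$ of dimension at most $d$.

Let $X$ be the $T\times N$ matrix whose columns are the coordinates of $g_t$, a basis of that subspace, and the coordinates of $s_t^\circ$. Then $N\le n+2d$, and the columns of $X$ span a space containing the original regressors. It suffices to bound $\mathbb E\|P_X\Xi\|^2$, where $P_X$ is the projection onto that space.

Express $\Xi$ and $X$ in the real orthonormal Fourier basis of $\mathbb R^T$. This gives blocks $(\Xi_j,X_j)$ with one or two rows, one block for each set $\mathbb U_j=\{z,\bar z\}\subset\mathbb U$. The $\Xi_j$ are independent standard Gaussian matrices. The discrete Fourier transforms satisfy $\hat s^\circ(z)=(zI-A)^{-1}B\hat\xi(z)$, so $X_j$ is an affine function of $\Xi_j$ alone.

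For a nonrandom $N\times m$ matrix $K$, define

$$
a_j(K)\equiv\mathbb E\operatorname{tr}(\Xi_j'X_jK),\qquad b_j(K)\equiv\mathbb E\|X_jK\|^2=\operatorname{tr}(K'\Psi_jK),\qquad\Psi_j\equiv\mathbb E[X_j'X_j].
$$

Below, these nonrandom functions are also evaluated at random arguments. The Cauchy–Schwarz inequality gives $a_j(K)^2\le2m\,b_j(K)$. Let $H_K$ be the function in Lemma A.1 formed from the $d$ rows of $K$ that multiply $s^\circ_t$. By Parseval's identity,

$$
a_j(K)=\sum_{z\in\mathbb U_j}\operatorname{Re}\operatorname{tr}H_K(z),\qquad b_j(K)\ge\sum_{z\in\mathbb U_j}\|H_K(z)\|^2. \tag{A.7}
$$

*Step 2: leaving out one block.* Fix $\eta>0$. Let $\hat K=(X'X+\eta I)^{-1}X'\Xi$ and $R_j=\Xi_j-X_j\hat K$. Then

$$
Q_\eta\equiv\max_K\big\{\|\Xi\|^2-\|\Xi-XK\|^2-\eta\|K\|^2\big\}\le\sum_j\big(\|\Xi_j\|^2-\|R_j\|^2\big).
$$

As $\eta\downarrow0$, $Q_\eta$ increases to $\|P_X\Xi\|^2$, so it suffices to bound $\mathbb E[Q_\eta]$ uniformly in $\eta$. All moments below are finite because $\|\hat K\|\le\|\Xi\|/\sqrt\eta$.

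Let $K_{-j}$ be the ridge estimator computed without block $j$, and put

$$
S_j=\eta I+\sum_{i\ne j}X_i'X_i,\qquad V_j=X_jS_j^{-1}X_j',\qquad L_j=\operatorname{tr}V_j,\qquad e_j=\Xi_j-X_jK_{-j}.
$$

The normal equations give

$$
R_j=(I+V_j)^{-1}e_j,\qquad \Delta_j\equiv\hat K-K_{-j}=S_j^{-1}X_j'R_j. \tag{A.8}
$$

Let $\mathbb E_j$ denote expectation over $\Xi_j$ alone, and let $\tau_j\equiv\mathbb E_jL_j=\operatorname{tr}(S_j^{-1}\Psi_j)$. Note that $\tau_j$ does not depend on $\Xi_j$.

We use the inequality $\mathbb E\|Y\|^4\le3(\mathbb E\|Y\|^2)^2$, valid for every Gaussian vector $Y$ with any mean. It gives $\mathbb E_jL_j^2\le3\tau_j^2$. Hence, by the Cauchy–Schwarz inequality,

$$
\mathbb E_j\frac{L_j}{1+L_j}\ge\frac{\tau_j^2}{\mathbb E_j[L_j(1+L_j)]}\ge\frac{\tau_j}{1+3\tau_j}\ge\tfrac14\min\{\tau_j,1\},
$$

where the conclusion is trivial if $\tau_j=0$. The matrices $V_j(I+V_j)^{-1}$ are the diagonal blocks of $X(X'X+\eta I)^{-1}X'$. Their traces are at least $L_j/(1+L_j)$ and sum to at most $N$. Thus

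$$
\mathbb E\sum_j\min\{\tau_j,1\}\le4N. \tag{A.9}
$$

*Step 3: the contribution of one block.* If $\tau_j>1/40$, we use the bound $\mathbb E_j[\|\Xi_j\|^2-\|R_j\|^2]\le2m$. Now suppose that $\tau_j\le1/40$. Write $a=a_j(K_{-j})$, $b=b_j(K_{-j})$ and $\bar b=2m+b$. Then $\mathbb E_j\|e_j\|^2\le2\bar b$, and the fourth moment inequality gives $\mathbb E_j[L_j\|e_j\|^2]\le6\tau_j\bar b$. By (A.8),

$$
\|R_j\|^2\ge(1+L_j)^{-2}\|e_j\|^2\ge(1-2L_j)\|e_j\|^2.
$$

Therefore

$$
\mathbb E_j\big[\|\Xi_j\|^2-\|R_j\|^2\big]\le2a-b+12\tau_j\bar b. \tag{A.10}
$$

We next replace $K_{-j}$ by $\hat K$. Since $\Psi_j\preceq\tau_jS_j$, (A.8) gives

$$
b_j(\Delta_j)\le\tau_j\operatorname{tr}(R_j'V_jR_j)\le\tau_jL_j\|e_j\|^2.
$$

Hence $\mathbb E_jb_j(\Delta_j)\le6\tau_j^2\bar b$ and $\mathbb E_j|a_j(\Delta_j)|\le(12m\tau_j^2\bar b)^{1/2}\le\tfrac52\tau_j\bar b$. Because $a_j$ is linear and $b_j$ is a nonnegative quadratic form,

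$$
2a\le2\,\mathbb E_ja_j(\hat K)+5\tau_j\bar b,\qquad \tfrac14\mathbb E_jb_j(\hat K)\le\tfrac12b+3\tau_j^2\bar b.
$$

Substituting in (A.10) leaves the remainder $-b/2+(17\tau_j+3\tau_j^2)\bar b$. This is at most $36m\tau_j$, because $17\tau_j+3\tau_j^2\le18\tau_j<1/2$. We obtain

$$
\mathbb E_j\big[\|\Xi_j\|^2-\|R_j\|^2\big]\le\mathbb E_j\big[2a_j(\hat K)-\tfrac14b_j(\hat K)\big]+36m\tau_j. \tag{A.11}
$$

*Step 4: summation.* Let $D$ be the union of the sets $\mathbb U_j$ with $\tau_j>1/40$. By (A.9), the expected number of such blocks is at most $160N$, so $\mathbb E|D|\le320N$. The event $\{\tau_j\le1/40\}$ does not depend on $\Xi_j$. We can therefore take expectations in (A.11) on this event and sum over $j$. Using (A.7) and (A.9),

$$
\mathbb E[Q_\eta]\le320mN+144mN+\mathbb E\sum_{z\in\mathbb U\setminus D}\Big(2\operatorname{Re}\operatorname{tr}H_{\hat K}(z)-\tfrac14\|H_{\hat K}(z)\|^2\Big).
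$$

Lemma A.1 holds for every $K$ and $D$, so it applies to each realization. It yields

$$
\mathbb E[Q_\eta]\le464mN+700(320N+2d)(m+d)+16T\mathcal E(A).
$$

Since $N\le2(n+d)$, part (i) holds with $C=5\times10^5$.

**Part (ii).** Take $B=0$, let $A$ be a nilpotent shift, and let $s_1$ be the first unit vector. The states are then dummies for the first $d$ periods. If $g_t$ consists of dummies for $n$ other periods, then $\mathbb E[Q]=(n+d)m$. This proves the claim when $d<8$.

For $d\ge8$, it remains to find designs with $\mathbb E[Q]$ of order $(n+d)d$. Let $\ell=\lfloor d/8\rfloor$, and assign the regressors as follows.

- Use $2\ell$ states for the iterated partial sums of the first coordinate of $\xi_t$.
- Use $2\ell+1$ states, forming a noiseless unit Jordan block, for the polynomials of degree at most $2\ell$.
- Use the remaining states, in noiseless rotation blocks, and the exogenous regressors for $\cos(2\pi jt/T)$ and $\sin(2\pi jt/T)$, $j\le q$. We can take $q=\lfloor n/2\rfloor+\lfloor(d-4\ell-1)/2\rfloor\ge(n+d)/16$.

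Any unused regressor is set to zero. These designs have $\mathcal E(A)=0$. After rescaling, the regressors and their sums of products with the first error converge as in Step 1 of the proof of Theorem 1, with limit regressors $(1,W,G^*)$. Lower semicontinuity, Fatou's lemma and (A.3) give

$$
\liminf_{T\to\infty}\mathbb E[Q]\ge\mathbb E[J(G^*)]\ge\tfrac45\ell q\ge\frac{(n+d)d}{320}.
$$

∎

### Proof of Corollary 3

For part (i), take $m=d=1$ and let $s_t$ be the partial sum of past errors. Let $g_t$ consist of a constant and $k$ independent Gaussian random walks. Then $Q\Rightarrow J(V)+W(1)^2$. Theorem 2 and Fatou's lemma give $\mathbb E[J(V)]\le2C(k+2)$, and Markov's inequality gives $\bar\kappa_{k,\alpha}\le3C/\alpha$. For large $k$ this is below $k/50$, so the second claim follows from Theorem 1(i).

For part (ii), let $\xi_t=u_t/\sigma$. By (2), the regressors in (1) are linear combinations of $1$, $\varepsilon_t$ and the companion vector $(w_{t-1}',\ldots,w_{t-p}')'$. The companion vector is the sum of two terms. One is determined by the intercepts, the initial values and $(\varepsilon_t)$, and is independent of $(\xi_t)$. The other satisfies $s_{t+1}=As_t+B\xi_t$, where $A$ is the companion matrix. The regressors thus lie in the span of a design satisfying Assumption DR with $m=1$, $n\le4kp$, $d\le2kp$ and $\mathcal E(A)=0$. Theorem 2 gives $\mathbb E[Q]\le\mu\equiv18Cp^2k^2$.

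For part (iii), the entire sequence $(x_t)$ is independent of $(\xi_t)$, and only the $p$ lags of $y$ respond to $\xi_t$. The system is block triangular, so the companion matrix of these lags is also non-explosive. We can take $n\le4kp$ and $d=p$, which gives $\mathbb E[Q]\le\mu\equiv10Cp^2k$.

In both cases, the restricted residual sum of squares is at most $\sigma^2\|\Xi\|^2$, and the unrestricted one is at least $\sigma^2(\|\Xi\|^2-Q)$. Suppose that $T\ge8\mu/\alpha$. By the inequalities of Markov and Chebyshev, the event $\{Q\le2\mu/\alpha,\ \|\Xi\|^2\ge T/2\}$ has probability at least $1-\alpha/2-8/T\ge1-\alpha$. On this event,

$$
(k+1)F\le\frac{TQ}{\|\Xi\|^2-Q}\le\frac{8\mu}{\alpha}.
$$

All three parts follow with $C_1=144C$. ∎

### Proof of Corollary 4

Apply Theorem 2(i) with $n=0$, $m=d$, $B=\Sigma^{1/2}$ and $\xi_t=\Sigma^{-1/2}e_t$. The vectors $\Sigma^{-1/2}(\hat A-A)s_t$ are the rows of $P\Xi$, so the sum in the corollary equals $Q$. ∎
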